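\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wb}{\widehat{b}}

\begin{document}

\title[Word-length spectral triples for arbitrary generating sets]{Word-Length Spectral Triples of Virtually Special Groups and of Non-Sol Aspherical $3$-Manifolds Are Metric for Every Generating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word-length function on a finitely generated group defines a spectral triple on the reduced group C$^{\ast}$-algebra, and Rieffel asked when its Connes pseudo-metric induces the weak$^{\ast}$-topology on the state space. This holds for all generating sets of word-hyperbolic groups and of groups of polynomial growth, and it was recently shown to fail for certain Lamplighter groups. We prove that it holds for every finite generating set of every finitely generated group that virtually embeds into a right-angled Artin group. We prove the same for the fundamental group of every closed aspherical $3$-manifold that is not modelled on Sol. The proof establishes a Gagliardo--Nirenberg type inequality by estimating the speed of a quantum random walk on a tree. It requires no description of the geodesics of the given generating set.
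\end{abstract}


\maketitle

\section*{Introduction}

In non-commutative geometry, distances are encoded by commutators. Connes \cite{Connes89} observed that a spectral triple $(\mathcal{A},\mathcal{H},D)$ on a unital C$^{\ast}$-algebra equips the state space with the pseudo-metric
\[
d_{D}(\psi,\psi^{\prime}):=\sup\left\{|\psi(a)-\psi^{\prime}(a)|\;\middle|\;a\in\mathcal{A},\ \Vert[D,a]\Vert\leq1\right\}.
\]
The triple is called \emph{metric} if $d_D$ induces the weak$^{\ast}$-topology. It then defines a \emph{compact quantum metric space} in the sense of Rieffel \cite{Rieffel99}.

Connes' first examples come from groups. If $G$ is finitely generated and $\ell$ is a word-length function, then multiplication by $\ell$ is a self-adjoint operator $D_{\ell}$ on $\ell^{2}(G)$, and $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$ is a spectral triple on $C_{\text{r}}^{\ast}(G)$. Rieffel \cite{Rieffel02} asked when this triple is metric and proved that it is for $\mathbb{Z}^{d}$. Ozawa and Rieffel \cite{OzawaRieffel} treated word-hyperbolic groups (see also \cite{Austad26}), and Christ and Rieffel \cite{ChristRieffel} treated groups of polynomial growth. These theorems hold for all finite generating sets. Recently, Austad and Kyed \cite{AustadKyed} showed that the property survives a direct product with a finitely generated Abelian group, provided that one uses the sum of the two word-lengths. In the other direction, Klisse \cite{Klisse26} proved that no word-length triple of $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{F}_{d}$, $d\geq2$, is metric. He raises the problems of extending the positive results to larger classes of groups and of understanding the role of the generating set.

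There are two obstacles to such an extension. First, the Haagerup-type condition of \cite{OzawaRieffel} and the doubling condition of \cite{ChristRieffel} both fail for a group as simple as $\mathbb{F}_{2}\times\mathbb{F}_{2}$; compare \cite{KlissePerovic25}. Second, the bi-Lipschitz equivalence of two word-lengths gives no comparison of their commutator semi-norms, and for a general generating set there is no usable formula for $\ell$. We overcome both obstacles for a large class of groups. Call a group \emph{virtually special} if it has a finite index subgroup that embeds into a finitely generated right-angled Artin group.

\begin{introtheorem}\label{MainTheorem}
Let $G$ be a finitely generated virtually special group, and let $\ell$ be the word-length function of an arbitrary finite symmetric generating set. Then $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$ is metric. Moreover, there exist $p,C\geq1$ such that
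\begin{equation}\label{eq:Main}
\Vert a\Vert^{p}\leq C\,\Vert a\Vert_{\ell^2(G)}\left(\Vert a\Vert+\Vert[D_{\ell},a]\Vert\right)^{p-1}\quad\text{for all }a\in\mathbb{C}[G].
\end{equation}
\end{introtheorem}

The theorem covers right-angled Artin groups, all finite rank Coxeter groups \cite{HaglundWise}, and direct products of free groups and surface groups. It also covers all finitely generated subgroups of these groups, which may be highly distorted and need not be finitely presented. The method applies beyond non-positive curvature as well.

\begin{introtheorem}\label{ManifoldTheorem}
Let $G$ be the fundamental group of a closed aspherical $3$-manifold that is not modelled on $\mathrm{Sol}$. Then $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$ is metric for the word-length function $\ell$ of every finite symmetric generating set.
\end{introtheorem}

Both results come from a combination theorem for groups acting on trees, Theorem \ref{Combination}. We must exclude elements $b$ of norm one which have a bounded commutator and a very small $\ell^{2}$-norm. To do so, we repeatedly replace $b$ by a matrix-valued element that moves points of the tree a much shorter distance, until only the vertex stabilizers remain. The replacement is an averaged version of the decompositions of Haagerup \cite{Haagerup} and Buchholz \cite{Buchholz}. It is efficient unless distant parts of a geodesic make correlated contributions to $b$. From such a correlation we build a quantum jump process, in the spirit of \cite{Davies,APSS}, which escapes to infinity in the tree at a high speed. The commutator bound, on the other hand, limits the speed at which $\ell$ can grow along the process. Speeds are comparable for all word-lengths, and this is why the generating set plays no role. Periodic geodesics are treated separately, by a variant of the averaging argument in \cite{Rieffel02}.

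\section{Preliminaries and notation}

\subsection{General notation}

The symbol $\delta(P)$ is $1$ if the statement $P$ holds and $0$ if it does not. The letters $C$ and $c$ denote positive constants whose values may change from line to line.

For a countable set $Y$, we identify operators on $\ell^{2}(Y)$ with their kernels, and functions on $Y$ with multiplication operators. Thus $[F,Z]$ is the kernel $(F(x)-F(y))Z(x,y)$. We use two standard estimates for real functions $F$. If $Z(x,y)=0$ whenever $|F(x)-F(y)|>r$, then Bernstein's inequality gives
\begin{equation}\label{eq:Bernstein}
\Vert[F,Z]\Vert\leq r\Vert Z\Vert.
\end{equation}
If $Z$ is self-adjoint and $\varphi\in C_{c}^{\infty}(\mathbb{R})$, then Fourier inversion and Duhamel's formula give
\begin{equation}\label{eq:Duhamel}
\Vert[F,\varphi(Z)]\Vert\leq C_{\varphi}\Vert[F,Z]\Vert.
\end{equation}

Let a group $\Gamma$ act freely on $Y$ and $Y'$. For an invariant kernel $Z$ on $Y'\times Y$, we write $\Vert Z\Vert_{2}^{2}$ for the sum of $|Z(x,y)|^{2}$ over representatives of the orbits of pairs $(x,y)$. The corresponding inner product is $\langle\cdot,\cdot\rangle$. This is the $L^{2}$-norm of the trace $\Tr_{\Gamma}$ that sums the diagonal entries over orbit representatives. Note that we do not divide by the number of orbits.

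A family $(Z_{\sigma})_{\sigma\in\Sigma}$ of operators on $\ell^2(Y)$, indexed by a $\Gamma$-set, is \emph{covariant} if $Z_{\gamma\sigma}=\gamma Z_{\sigma}\gamma^{-1}$. We regard it as an invariant kernel on $(\Sigma\times Y)\times Y$. Termwise multiplication on either side by a covariant family of contractions does not increase its $2$-norm.

\subsection{Spectral triples and compact quantum metric spaces}

Let $\tau$ be the canonical trace on $C_{\text{r}}^{\ast}(G)$. We only need the following case of the Ozawa--Rieffel criterion.

\begin{proposition}[{\cite[Proposition 1.3]{OzawaRieffel}}]\label{Characterization}
The triple $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$ is metric if and only if
\[
\mathcal{L}_{1}:=\{a\in\mathbb{C}[G]\mid\tau(a)=0,\ \Vert[D_{\ell},a]\Vert\leq1\}
\]
is totally bounded in $C_{\text{r}}^{\ast}(G)$.
\end{proposition}

\begin{lemma}\label{Sufficient}
If \eqref{eq:Main} holds, then $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$ is metric.
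\end{lemma}

\begin{proof}
Applying $[D_{\ell},a]$ to $\delta_{e}$ gives $\sum_{g}\ell(g)^{2}|a(g)|^{2}\leq1$ for $a\in\mathcal{L}_{1}$. Hence $\mathcal{L}_{1}$ is a totally bounded subset of the unit ball of $\ell^{2}(G)$. By \eqref{eq:Main} it is bounded in operator norm. Applying \eqref{eq:Main} to differences now gives $\Vert a-a'\Vert^{p}\leq C\Vert a-a'\Vert_{\ell^2(G)}$ for $a,a'\in\mathcal{L}_{1}$.
\end{proof}

\subsection{Right-angled Artin groups}\label{RAAG}

Let $\Lambda$ be a finite simplicial graph. The group $A_{\Lambda}$ is generated by the vertices of $\Lambda$, subject to the relations that adjacent vertices commute. Every set $\Theta$ of vertices generates a retract $A_{\Theta}$, which is again a right-angled Artin group. The conjugates of these retracts are called \emph{parabolic}. Finite intersections of parabolic subgroups are parabolic, see \cite{DKR} and \cite[Section 3]{AntolinMinasyan}.

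For every vertex $a$, the group $A_{\Lambda}$ is an HNN extension of $A_{\Lambda\setminus\{a\}}$ with stable letter $a$. Let $\T_{a}$ be its Bass--Serre tree, with base vertex $o_{a}$. The distance $d_{\T_a}(o_{a},go_{a})$ counts the letters $a^{\pm1}$ in a shortest word for $g$. The standard word-length is therefore $|g|=\sum_{a}d_{\T_a}(o_{a},go_{a})$.

\section{Invariant kernels}

Our induction requires matrix coefficients, and it retains only a lower bound on the length function. In this section, $\Gamma$ is a finitely generated group with a fixed word-length $|\cdot|$.

\begin{definition}
Let $H\leq\Gamma$. An \emph{$H$-system in $\Gamma$} consists of
\begin{itemize}
\item a free $H$-set $Y$ with finitely many orbits and an equivariant map $\omega\colon Y\to\Gamma$;
\item a function $D\colon Y\to[0,\infty)$ such that $D-|\omega|$ is bounded below;
\item an invariant kernel $b$ on $Y\times Y$, supported on finitely many orbits, such that $[D,b]$ is bounded.
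\end{itemize}
We denote the system by $b$ and call it a \emph{$\Gamma$-system} if $H=\Gamma$. We put
\[
N(b):=\Vert b\Vert+\Vert[D,b]\Vert,\qquad W(b):=\left\Vert\left(|\omega(x)^{-1}\omega(y)|\,b(x,y)\right)_{x,y}\right\Vert_{2}.
\]
\end{definition}

When constructing systems, we tacitly discard all points whose row and column vanish.

\begin{definition}
The group $\Gamma$ has \emph{property (GN)} if there is $p\geq1$ such that for every $\varepsilon>0$ there is $C_{\varepsilon}$ with
\begin{equation}\label{eq:GN}
\Vert b\Vert^{p}\leq C_{\varepsilon}\,(1+W(b))^{\varepsilon}\,\Vert b\Vert_{2}
\end{equation}
for all $\Gamma$-systems with $N(b)\leq1$.
\end{definition}

If only $N(b)\leq N$ for some $N\geq1$, then rescaling gives \eqref{eq:GN} with an additional factor $N^{p-1}$. Since $D$ may be multiplied by a constant, the property does not depend on the word-length. The trivial group has it with $p=1$, because the Hilbert--Schmidt norm dominates the operator norm.

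\begin{lemma}\label{Subgroups}
If $\Gamma$ has property (GN), then \eqref{eq:GN} holds with the same constants for all subgroups $H$ and all $H$-systems in $\Gamma$ with $N(b)\leq1$.
\end{lemma}

\begin{proof}
The set $\Gamma\times_{H}Y$ is a disjoint union of copies of $Y$, indexed by coset representatives $g$. Put the kernel $b$ on each copy, and set $\omega[g,y]:=g\omega(y)$ and $D[g,y]:=|g|+D(y)$. This is a $\Gamma$-system with the same values of $\Vert b\Vert$, $\Vert b\Vert_{2}$, $N(b)$ and $W(b)$.
\end{proof}

The next proposition allows us to add an infinite cyclic direct factor. In its statement, $W(b)$ is defined by means of the $P$-valued map $\omega$.

\begin{proposition}\label{Central}
Let $P$ have property (GN) with exponent $p$, and let $\langle z\rangle$ be infinite cyclic. Let $Y$ be a free $(\langle z\rangle\times P)$-set with finitely many orbits, and let $\omega\colon Y\to P$ be $P$-equivariant and $z$-invariant. Let $D\geq0$ be a function such that $D-|\omega|$ is bounded below and $\inf_{k\geq0}(D(z^{k}y)-k)>-\infty$ for every $y$.

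Then every invariant kernel $b$ that is supported on finitely many orbits and has $N(b)\leq1$ satisfies \eqref{eq:GN} with exponent $p+1$. The constants depend only on $P$ and $\varepsilon$. In particular, $\mathbb{Z}$ has property (GN).
\end{proposition}

\begin{proof}
Join $x$ and $y$ by an edge if $b(x,y)\neq0$ or $b(y,x)\neq0$. Replace $Y$ by a connected component on which $b$ attains its norm, and replace the group by the stabilizer $H$ of this component. This does not increase $\Vert b\Vert_{2}$, $N(b)$ or $W(b)$. Let $\overline{H}$ be the image of $H$ in $P$. If $H\cap\langle z\rangle$ is trivial, then $b$ is an $\overline{H}$-system in $P$, and Lemma \ref{Subgroups} applies.

Assume therefore that $H\cap\langle z\rangle=\langle\zeta\rangle$, where $\zeta=z^{n}$ and $n\geq1$. The kernel $b$ takes finitely many values, so $D$ has bounded increments along edges. By connectedness,
\begin{equation}\label{eq:Connected}
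\sup_{g\in H}|D(gx)-D(gy)|<\infty\quad\text{for all }x,y\in Y.
\end{equation}
Thus $m_{k}:=\sup_{y}|D(\zeta^{k}y)-D(y)|$ is finite. This sequence is subadditive, and $\mu:=\lim_k m_{k}/k\geq1$.

\emph{Step 1: There is a real function $E$ with $E(\zeta y)=E(y)+1$ and $\Vert[E,b]\Vert\leq1/\mu$.} Along a subsequence, we find $y_{0}\in Y$, elements $g_{k}\in H$ and a fixed sign such that $\pm(D(\zeta^{k}g_{k}y_{0})-D(g_{k}y_{0}))/(k\mu)\to1$. Set
\[
E_{k}(y):=\pm\frac{1}{k\mu}\sum_{j=0}^{k-1}\left(D(\zeta^{j}g_{k}y)-D(\zeta^{j}g_{k}y_{0})\right).
\]
Invariance of $b$ gives $\Vert[E_{k},b]\Vert\leq1/\mu$. By \eqref{eq:Connected}, the sequence $E_{k}(y)$ is bounded and $E_{k}(\zeta y)-E_{k}(y)\to1$ for every $y$. Let $E$ be a pointwise limit of a subsequence. Like $D$, it has bounded increments along edges.

\emph{Step 2: There is a $\zeta$-invariant function $D'\geq0$ such that $D'-|\omega|$ is bounded below and $\Vert[D',b]\Vert\leq C$, with $C$ absolute.} Fix a smooth $\chi\geq0$, supported in $[-2,2]$, whose integer translates sum to $1$. For a large integer $K$, put $\chi_{k}(r):=K^{-1}\chi((k+r)/K)$. Then $\sum_{k\in\mathbb{Z}}\chi_{k}=1$. The function
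\[
D'(y):=\sum_{k\in\mathbb{Z}}\chi_{k}(E(y))\,D(\zeta^{k}y)
\]
is $\zeta$-invariant and has the required lower bound. With $k_{y}:=-\lfloor E(y)\rfloor$, we have
\begin{align*}
D'(x)-D'(y)={}&\sum_{k}\chi_{k}(E(x))\left(D(\zeta^{k}x)-D(\zeta^{k}y)\right)\\
&+\sum_{k}\left(\chi_{k}(E(x))-\chi_{k}(E(y))\right)\left(D(\zeta^{k}y)-D(\zeta^{k_{y}}y)\right).
\end{align*}

The first sum contributes $\sum_{k}\chi_{k}(E)[D\circ\zeta^{k},b]$ to $[D',b]$. On the rows in a slab $\{jK\leq E<(j+1)K\}$, at most $5K+1$ terms occur, each of norm at most $C/K$. For large $K$, these rows only meet columns in the same slab and the two adjacent slabs. This contribution therefore has norm at most $C$.

In the second sum, let $x$ and $y$ be adjacent. For large $K$, there are at most $CK$ non-zero terms, and in each of them the last factor is bounded by $C\mu K$. By Taylor's formula, the sum equals $(E(x)-E(y))F(y)+O(1/K)$ uniformly over all edges, where $|F|\leq C\mu$. The graph has bounded degree, so this contribution has norm at most $\Vert[E,b]F\Vert+O(1/K)$. Step 2 follows by taking $K$ large.

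\emph{Step 3: Fourier decomposition.} Choose $\nu\colon Y\to\mathbb{R}$ with $\nu(gy)=\nu(y)+j/n$ whenever $g\in H$ has first coordinate $z^{j}$. For a bounded $\zeta$-invariant operator $Z$ whose support lies in that of $b$, define a kernel on $Y/\langle\zeta\rangle$ by
\[
Z_{\theta}([x],[y]):=\sum_{j\in\mathbb{Z}}e^{i\theta(\nu(\zeta^{j}y)-\nu(x))}Z(x,\zeta^{j}y).
\]
Then $\Vert Z\Vert=\sup_{\theta}\Vert Z_{\theta}\Vert$. Equipped with $D'$, each $b_{\theta}$ is thus an $\overline{H}$-system in $P$ with $N(b_{\theta})\leq C$. By Plancherel's formula, the means of $\Vert b_{\theta}\Vert_{2}^{2}$ and $W(b_{\theta})^{2}$ over an interval of length $2\pi$ are $\Vert b\Vert_{2}^{2}$ and $W(b)^{2}$.

The operator $(e^{-i\beta E}be^{i\beta E})_{\theta}$ is unitarily equivalent to $b_{\theta+\beta}$. By Step 1, the periodic function $\theta\mapsto\Vert b_{\theta}\Vert$ is therefore $1$-Lipschitz. It is at least $\Vert b\Vert/2$ on an interval of length $\Vert b\Vert$. This interval contains a point $\theta$ with
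\[
\Vert b_{\theta}\Vert_{2}\leq C\Vert b\Vert^{-1/2}\Vert b\Vert_{2},\qquad W(b_{\theta})\leq C\Vert b\Vert^{-1/2}W(b).
\]
Lemma \ref{Subgroups}, applied to $b_{\theta}$ with $\varepsilon\leq1$, completes the proof.
\end{proof}

The last lemma of this section reduces estimates to kernels of bounded propagation in trees.

\begin{lemma}\label{Truncation}
Let $\Gamma$ act on trees $\T_{1},\ldots,\T_{n}$ with base vertices $o_{i}$. Let $b$ be a $\Gamma$-system with $N(b)\leq1$ and $W(b)\leq R$, where $R\geq1$. Put $d_{i}(x,y):=d_{\T_i}(\omega(x)o_{i},\omega(y)o_{i})$. There is a decomposition $b=\sum_{j\geq0}b_{j}$ with the following properties.
\begin{enumerate}
\item Each $b_{j}$ is the image of $b$ under an invariant Schur multiplier with values in $[0,1]$ and norm at most $C$. It vanishes wherever some $d_{i}$ exceeds $4^{j}$.
\item If $0<\varepsilon\leq1/6$ and $\Vert b_{j}\Vert^{p}\leq C_{1}(4^{j}R)^{\varepsilon}\Vert b_{j}\Vert_{2}$ for all $j$, then $\Vert b\Vert^{2p}\leq C_{2}R^{8\varepsilon}\Vert b\Vert_{2}$, where $C_{2}$ does not depend on $b$ or $R$.
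\end{enumerate}
\end{lemma}

\begin{proof}
On a tree, $e^{-rd}$ is a positive definite kernel for $r>0$ \cite{Haagerup}, and $\delta(d=k)$ has Schur multiplier norm $O(k)$ for $k\geq1$ \cite{BozejkoPicardello}. The multipliers $f_{j}:=\prod_{i}e^{-d_{i}/2^{j}}\delta(d_{i}\leq4^{j})$ are therefore uniformly bounded, and they increase pointwise to $1$. Put $f_{-1}:=0$, and let $b_j$ be the entrywise product of $f_{j}-f_{j-1}$ and $b$. This gives (1).

For (2) we may assume that $\Vert b\Vert_{2}\leq1$. For $j\geq1$ we have $1-f_{j-1}\leq2^{1-j}\sum_{i}d_{i}$. Hence, for all $j$,
\[
\Vert b_{j}\Vert_{2}\leq\min\{\Vert b\Vert_{2},C2^{-j}R\}\leq\Vert b\Vert_{2}^{1/2}(C2^{-j}R)^{3\varepsilon}.
\]
Thus $\Vert b_{j}\Vert^{p}\leq C2^{-\varepsilon j}R^{4\varepsilon}\Vert b\Vert_{2}^{1/2}$. Take $p$-th roots and sum over $j$.
\end{proof}

\section{Kernels on trees}\label{Trees}

Let $\Gamma$ act without inversions on a countable tree $\T$, which need not be locally finite. Fix a root $o$ and write $h(v):=d_{\T}(o,v)$. From now on, each $\Gamma$-system comes with an equivariant \emph{location} map $Y\to V\T$, $y\mapsto\bar{y}$. It has \emph{propagation} at most $t$ if $b(x,y)=0$ whenever $d_{\T}(\bar{x},\bar{y})>t$. Since $Y$ has finitely many orbits, there is $c_{0}>0$, depending only on the action, such that
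\begin{equation}\label{eq:Growth}
\inf_{y\in Y}\left(D(y)-c_{0}h(\bar{y})\right)>-\infty.
\end{equation}

We say that $y$ lies \emph{below} a vertex $v$ if $v\in[o,\bar{y}]$. A \emph{segment} $\sigma$ is an oriented geodesic of length $|\sigma|\geq1$, with initial vertex $\sigma_{-}$ and terminal vertex $\sigma_{+}$. We write $\sigma\subseteq[\bar{x},\bar{y}]$ only if the orientations agree. For a kernel $Z$ on $Y\times Y$, set
\[
H_{v}(Z)(x,y):=\delta(v\in[\bar{x},\bar{y}])Z(x,y),\qquad B_{\sigma}(Z)(x,y):=\delta(\sigma\subseteq[\bar{x},\bar{y}])Z(x,y).
\]
We omit the argument if $Z=b$. The operator $B_{\sigma}(Z)$ is a submatrix of $Z$. The difference $Z-H_{v}(Z)$ is a block-diagonal part of $Z$, so $\Vert H_{v}(Z)\Vert\leq2\Vert Z\Vert$.

Throughout this section, $b$ is a self-adjoint $\Gamma$-system of propagation at most $t$. We fix an integer $s\geq1$ and a number $Q\geq1$ with $1\leq t\leq Qs$. All constants $C$ in this section are absolute.

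\subsection{Reducing the propagation}

A \emph{mark} of $y\in Y$ is a triple $(y,v,i)$ with $v\in V\T$ and $i\in\{0,\ldots,s\}$, where $i=0$ unless $v=\bar{y}$. One may think of $i$ as a position on an auxiliary path attached at $\bar{y}$. Let $\widehat{Y}$ be the set of all marks. The mark $(y,v,i)$ is located at $v$, and it inherits $\omega$ and $D$ from $y$.

Two marks $(x,v,i)$ and $(y,v',i')$ are \emph{compatible} if $\bar{x},v,v',\bar{y}$ lie on a geodesic in this order, with coincidences allowed, and $d_{\T}(v,v')+i+i'\leq s$. This relation is symmetric. For marks $\xi$ of $x$ and $\eta$ of $y$, put
\[
\widehat{Z}(\xi,\eta):=\frac{1}{s}\,\delta(\xi,\eta\text{ are compatible})\,Z(x,y).
\]
Then $\widehat{Z}$ has propagation at most $s$, and $[D,\widehat{Z}]=\widehat{[D,Z]}$.

Conversely, for a kernel $\psi$ on $\widehat{Y}\times\widehat{Y}$, let $\pi(\psi)(x,y)$ be $1/s$ times the sum of $\psi(\xi,\eta)$ over all compatible marks $\xi$ of $x$ and $\eta$ of $y$. For invariant $\psi$ we have $\langle\wb,\psi\rangle=\langle b,\pi(\psi)\rangle$.

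We will encode a compatible pair $(x,v,i),(y,v',i')$ by the integer interval
\begin{equation}\label{eq:Interval}
[\,d_{\T}(\bar{x},v)-i,\ d_{\T}(\bar{x},v')+i'\,].
\end{equation}
For fixed $x$ and $y$, this gives a bijection onto the integer intervals of length at most $s$ that meet $[0,d_{\T}(\bar{x},\bar{y})]$.

\begin{lemma}\label{Hat}
The following statements hold.
\begin{enumerate}
\item $\Vert\widehat{Z}\Vert\leq12\Vert Z\Vert$ for every bounded operator $Z$ on $\ell^{2}(Y)$.
\item $\Vert\wb\Vert_{2}^{2}\leq CQ\Vert b\Vert_{2}^{2}$.
\item $\pi(\wb^{2})=c_{s}b^{2}$ for a number $c_{s}\geq1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call $h(v)+i$ the \emph{level} of $(y,v,i)$. The levels of compatible marks differ by at most $s$. It therefore suffices to show that the block of $s\widehat{Z}$ between two levels $k$ and $k'$ has norm at most $4\Vert Z\Vert$. Observe that a mark $(y,v,i)$ with $y$ below $v$ is determined by $y$ and its level. We split the pairs $(x,v,i),(y,v',i')$ in the block into three classes.

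Suppose first that $x$ is below $v$ and $y$ is below $v'$. Let $m$ be the vertex of $[\bar{x},\bar{y}]$ closest to $o$. Compatibility then means that
\[
(k+k'-s)/2\leq h(m)\leq\min\{k,k'\}.
\]
For every $r$, keeping the entries with $h(m)\geq r$ amounts to taking a block-diagonal part of $Z$. This class therefore contributes an operator of norm at most $2\Vert Z\Vert$.

Suppose next that $x$ is not below $v$. Compatibility then means that $y$ is below both $v$ and $v'$, and that $0\leq k'-k\leq s$. We obtain a direct sum, over the vertices $v$ of height $k$, of submatrices of $Z$. Its norm is at most $\Vert Z\Vert$. The remaining class, in which $y$ is not below $v'$, is symmetric to this one.

(2) There are at most $(t+s+1)(s+1)$ intervals \eqref{eq:Interval} for each non-zero entry of $b$.

(3) Let $m$ be the median of $\bar{x},\bar{y},\bar{z}$. In a pairwise compatible triple of marks of $x,y,z$, the mark $(x,v,i)$ has $v\in[\bar{x},m]$. It is determined by $j_{1}:=d_{\T}(v,m)+i$, and every value $j_1\in\{0,\ldots,s\}$ arises from exactly one such mark. Define $j_{2}$ and $j_{3}$ likewise. The compatible triples then correspond to the triples of non-negative integers $(j_{1},j_{2},j_{3})$ whose pairwise sums are at most $s$. Their number is independent of $x,y,z$ and is at least $s^{3}/8$.
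\end{proof}

For a vertex $v$, define $J_{v}\colon\ell^{2}(Y)\to\ell^{2}(\widehat{Y})$ by
\[
J_{v}\delta_{x}:=\frac{1}{s}\sum\left\{\delta_{(x,v',i)}\;\middle|\;v'\in[\bar{x},v],\ d_{\T}(v',v)+i\leq s\right\}.
\]
The sum has $s+1$ terms, so $\Vert J_{v}\Vert^{2}\leq2/s$. By construction,
\begin{equation}\label{eq:Column}
\widehat{Z}\delta_{(y,v,0)}=J_{v}H_{v}(Z)\delta_{y}.
\end{equation}
Let $\Sigma$ be the set of segments with $20s\leq|\sigma|\leq t$. Put $K_{\sigma}(Z):=J_{\sigma_{-}}B_{\sigma}(Z)J_{\sigma_{+}}^{\ast}$ and $K_{\sigma}:=K_{\sigma}(b)$. Reversing $\sigma$ replaces $K_{\sigma}$ by its adjoint. All families below are indexed by $\Sigma$.

\begin{lemma}\label{Expansion}
For every bounded operator $Z$ and for $u\in\{\wb,\wb^{2}\}$, we have
\begin{gather}
\Big\Vert\sum_{\sigma\in\Sigma}K_{\sigma}(Z)K_{\sigma}(Z)^{\ast}\Big\Vert\leq CQ\Vert Z\Vert^{2},\qquad\Vert(K_{\sigma})\Vert_{2}\leq2Q\Vert b\Vert_{2},\label{eq:KBounds}\\
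\Vert\pi(u\wb)\Vert_{2}^{2}\leq C\Vert u\wb\Vert_{2}^{2}+4Q\Vert b\Vert_{2}\,\Vert(uK_{\sigma}u)\Vert_{2}.\label{eq:Expansion}
\end{gather}
\end{lemma}

\begin{proof}
For segments of a fixed length that start at $v$, the operators $B_{\sigma}(Z)$ consist of disjoint sets of columns of $H_{v}(Z)$. By \eqref{eq:Column},
\[
\sum_{\sigma}K_{\sigma}(Z)K_{\sigma}(Z)^{\ast}\leq\frac{2t}{s}\sum_{v}J_{v}H_{v}(Z)H_{v}(Z)^{\ast}J_{v}^{\ast}\leq2Q\,\widehat{Z}\widehat{Z}^{\ast}.
\]
A geodesic of length at most $t$ contains at most $t^{2}$ segments. Hence $\Vert(B_{\sigma})\Vert_{2}\leq t\Vert b\Vert_{2}$, and \eqref{eq:KBounds} follows.

Put $\psi:=u\wb=\wb u$, and expand $|\pi(\psi)(x,y)|^{2}$ as a sum over two intervals \eqref{eq:Interval}. Each interval is at distance less than $20s$ from at most $Cs^{2}$ others. These pairs contribute at most $C\Vert\psi\Vert_{2}^{2}$ in total.

For every other pair, the gap between the intervals is a segment $\sigma\in\Sigma$ with $\sigma\subseteq[\bar{x},\bar{y}]$. The earlier interval ends with the mark $(y,\sigma_{-},0)$, and the later one begins with $(x,\sigma_{+},0)$. Write $S_{v}:=J_{v}^{\ast}uJ_{v}$. By \eqref{eq:Column}, the sum of $\psi/s$ over the possible earlier intervals is $(S_{\sigma_{-}}B_{\sigma})(x,y)$. The sum over the possible later intervals is $(B_{\sigma}S_{\sigma_{+}})(x,y)$. The product of these two entries vanishes unless $\sigma\subseteq[\bar{x},\bar{y}]$. The remaining pairs therefore contribute
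\[
2\operatorname{Re}\left\langle(S_{\sigma_{-}}B_{\sigma}),(B_{\sigma}S_{\sigma_{+}})\right\rangle=2\operatorname{Re}\left\langle(uK_{\sigma}u),(K_{\sigma})\right\rangle,
\]
and \eqref{eq:Expansion} follows from \eqref{eq:KBounds}.
\end{proof}

\subsection{A quantum random walk}

We now use the commutator with $D$ to bound the last term in \eqref{eq:Expansion}. The exponents are not optimized.

\begin{proposition}\label{Walk}
Suppose that $\Vert b\Vert\leq1$, $\Vert[D,b]\Vert\leq Q^{3}$ and $s\geq Q^{30}$. Suppose also that $\Vert B_{\sigma}\Vert\leq Q^{-14}$ for all segments of length $s$. If $Q$ is sufficiently large in terms of $c_{0}$, then for $u\in\{\wb,\wb^{2}\}$,
\[
\Vert(uK_{\sigma}u)\Vert_{2}\leq Q^{-3}\Vert b\Vert_{2}.
\]
\end{proposition}

\begin{proof}
Assume that the inequality fails.

\emph{Step 1: The jump operators.} Fix a real $\varphi\in C_{c}^{\infty}(\mathbb{R})$ with $\varphi(r)=r$ on $[-1,1]$, and put $u_{1}:=u-Q^{-9}\varphi(Q^{9}u)$. Then $\Vert u-u_{1}\Vert\leq CQ^{-9}$, and \eqref{eq:Duhamel} gives $\Vert[F,u_{1}]\Vert\leq C\Vert[F,u]\Vert$ for every real function $F$. The support projection of $u_{1}$ has $\Gamma$-trace at most $Q^{18}\Vert u\Vert_{2}^{2}\leq CQ^{19}\Vert b\Vert_{2}^{2}$. The operator $u_1$ lives on the finitely many orbits that carry $\wb$, and we restrict $\widehat{Y}$ to these orbits.

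Set $M_{\sigma}:=u_{1}K_{\sigma}^{\ast}u_{1}$, and let $M\colon\ell^{2}(\widehat{Y})\to\ell^{2}(\Sigma\times\widehat{Y})$ be the column formed by these operators. Since $\Sigma$ is closed under reversal,
\[
X:=M^{\ast}M=\sum_{\sigma}M_{\sigma}^{\ast}M_{\sigma}=\sum_{\sigma}M_{\sigma}M_{\sigma}^{\ast}.
\]
Let $q$ be the support projection of $X$, and put $m:=\Tr_{\Gamma}X=\Vert M\Vert_{2}^{2}$. By \eqref{eq:KBounds},
\begin{equation}\label{eq:Approximation}
\Vert M-(uK_{\sigma}^{\ast}u)\Vert_{2}\leq CQ^{-8}\Vert b\Vert_{2}.
\end{equation}
Hence $m\geq\frac{1}{2}Q^{-6}\Vert b\Vert_{2}^{2}$. Using \eqref{eq:KBounds} for $Z=b$ and $Z=[D,b]$, we obtain
\begin{equation}\label{eq:MBounds}
\Tr_{\Gamma}(q)/m\leq CQ^{25},\qquad\Vert M\Vert\leq CQ^{1/2},\qquad\Vert[D,M]\Vert\leq CQ^{7/2}.
\end{equation}

Locate $(\sigma,\eta)\in\Sigma\times\widehat{Y}$ at $\sigma_{-}$. For an invariant kernel $Z$ between sets with locations, let $\mathcal{E}(Z)$ be the sum of $|Z(x,y)|^{2}d_{\T}(\bar{x},\bar{y})$ over the orbits of pairs. We claim that
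\begin{equation}\label{eq:Energy}
\mathcal{E}(M)\leq4sm.
\end{equation}
Let $F_{\sigma}(\xi):=d_{\T}(\sigma_{-},\bar{\xi})$. By \eqref{eq:Bernstein} we have $\Vert[F_{\sigma},u_{1}]\Vert\leq Cs$, and $F_{\sigma}\leq s$ on the non-zero columns of $K_{\sigma}^{\ast}$. Thus $\Vert(M_{\sigma}F_{\sigma})\Vert_{2}\leq CsQ\Vert b\Vert_{2}$. The columns of $uK_{\sigma}^{\ast}u$ vanish where $F_{\sigma}>3s$. By \eqref{eq:Approximation} and the Cauchy--Schwarz inequality, these columns contribute at most $CsQ^{-7}\Vert b\Vert_{2}^{2}\leq sm$ to $\mathcal{E}(M)$. The other columns contribute at most $3sm$, which proves \eqref{eq:Energy}.

\emph{Step 2: The walk.} Let $\Pi$ be the projection onto the span of a set of orbit representatives in $\widehat{Y}$. Define positive operators by
\[
\alpha_{1}:=\frac{q\Pi q}{m},\qquad\varrho_{j}:=\sum_{\sigma}M_{\sigma}\alpha_{j}M_{\sigma}^{\ast},\qquad\alpha_{j+1}:=\int_{0}^{\infty}e^{-rX/2}\varrho_{j}\,e^{-rX/2}\,dr.
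\]
We have $\int_{0}^{\infty}Xe^{-rX}dr=q$ and $M_\sigma=qM_\sigma q$. Induction therefore shows that the $\Gamma$-translates of $\alpha_{j}$ sum to $q/m$ and those of $\varrho_{j}$ sum to $X/m$. Consequently, for the ordinary trace $\Tr$,
\begin{equation}\label{eq:Stationary}
\Tr(\alpha_{j}Z)=\Tr_{\Gamma}(qZ)/m\quad\text{for all invariant }Z\geq0.
\end{equation}
By monotone convergence, this also applies to sums and integrals of such operators. In particular, $\Tr\varrho_{j}=1$ and $\Tr\alpha_{j}\leq CQ^{25}$.

Let $\sigma^{j}$ be a random segment with law $\sigma\mapsto\Tr(M_{\sigma}\alpha_{j}M_{\sigma}^{\ast})$. The formula
\[
(\sigma,\sigma')\mapsto\int_{0}^{\infty}\Tr\left(\alpha_{j}\,|M_{\sigma'}e^{-rX/2}M_{\sigma}|^{2}\right)dr,
\]
where $|Z|^{2}:=Z^{\ast}Z$, defines a coupling of $\sigma^{j}$ and $\sigma^{j+1}$.

\emph{Step 3: Each jump starts near the end of the previous one.} By \eqref{eq:Stationary}, after reversing $\sigma$,
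\[
\mathbb{E}\,d_{\T}(\sigma_{+}^{j},\sigma_{-}^{j+1})=\frac{1}{m}\int_{0}^{\infty}\mathcal{E}(Me^{-rX/2}M^{\ast})\,dr.
\]
We estimate the integral by a Hilbert--Schmidt argument in the style of \cite{ArakiYamagami}. The operator $Me^{-rX/2}M^{\ast}$ is a corner of $f_{r}(S)$, where
\[
S:=\begin{pmatrix}0&M^{\ast}\\ M&0\end{pmatrix},\qquad f_{r}(\lambda):=\lambda^{2}e^{-r\lambda^{2}/2}.
\]
For an edge $e$, let $P_{e}$ be the projection onto the points located on one side of $e$. Then $\mathcal{E}(Z)=\sum_{e}\Vert[P_{e},Z]\Vert_{2}^{2}$. Here $e$ runs through orbit representatives, and each norm is taken with respect to the stabilizer of $e$.

Let $\mu_{e}$ be the joint spectral measure of the $L^{2}$-vector $[P_{e},S]$ for left and right multiplication by $S$. Expanding $f_r$ in a power series gives
\[
\Vert[P_{e},f_{r}(S)]\Vert_{2}^{2}=\int\left|\frac{f_{r}(\lambda)-f_{r}(\lambda')}{\lambda-\lambda'}\right|^{2}d\mu_{e}(\lambda,\lambda'),
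\]
with the derivative on the diagonal. For $\lambda\neq\lambda'$,
\[
\int_{0}^{\infty}\left|\frac{f_{r}(\lambda)-f_{r}(\lambda')}{\lambda-\lambda'}\right|^{2}dr=\frac{(\lambda+\lambda')^{2}}{\lambda^{2}+\lambda'^{2}}\leq2,
\]
and Fatou's lemma extends the bound to the diagonal. Thus $\int_{0}^{\infty}\mathcal{E}(f_{r}(S))\,dr\leq2\mathcal{E}(S)=4\mathcal{E}(M)$. By \eqref{eq:Energy},
\begin{equation}\label{eq:Gap}
\mathbb{E}\,d_{\T}(\sigma_{+}^{j},\sigma_{-}^{j+1})\leq16s.
\end{equation}

\emph{Step 4: The walk has speed at least $s$.} Let $\Sigma_{o}\subseteq\Sigma$ consist of the segments whose first $s$ edges lead towards $o$. All members of $\Sigma_{o}$ that start at a given vertex $v$ share the same initial segment of length $s$. Those of a fixed length therefore satisfy $\sum B_{\sigma}B_{\sigma}^{\ast}\leq Q^{-28}P_{v}$, where $P_{v}$ projects onto the points below $v$.

For $v,v'\in[o,\bar{x}]$, the vectors $J_{v}\delta_{x}$ and $J_{v'}\delta_{x}$ are orthogonal when $d_{\T}(v,v')>s$. Hence $\Vert\sum_{v}J_{v}P_{v}J_{v}^{\ast}\Vert\leq6$, and so $\Vert\sum_{\sigma\in\Sigma_{o}}K_{\sigma}K_{\sigma}^{\ast}\Vert\leq12Q^{-27}$. It follows that
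\[
\mathbb{P}(\sigma^{j}\in\Sigma_{o})\leq CQ^{-27}\Tr\alpha_{j}\leq CQ^{-2}.
\]

A segment in $\Sigma\setminus\Sigma_{o}$ increases $h$ by at least $|\sigma|-2s\geq18s$. No segment in $\Sigma$ decreases $h$ by more than $Qs$. For large $Q$ we get $\mathbb{E}(h(\sigma_{+}^{j})-h(\sigma_{-}^{j}))\geq17s$. Together with \eqref{eq:Gap}, this gives $\mathbb{E}\,h(\sigma_{+}^{j})\geq js$.

Now give the pair $(\sigma,\eta)$ the probability $(M_{\sigma}\alpha_{j}M_{\sigma}^{\ast})(\eta,\eta)$. By \eqref{eq:Stationary} and reversal, the mean of $d_{\T}(\sigma_{+},\bar{\eta})$ is $\mathcal{E}(M)/m\leq4s$. Applying \eqref{eq:Growth} to the system $\wb$, we conclude that
\begin{equation}\label{eq:Lower}
\liminf_{j\to\infty}\frac{\Tr(\varrho_{j}D)}{j}\geq c_{0}s.
\end{equation}

\emph{Step 5: The commutator limits the speed.} The bounded functions $D_{n}:=n(1-e^{-D/n})$ increase to $D$, and Duhamel's formula gives $\Vert[D_{n},M]\Vert\leq\Vert[D,M]\Vert$. We have
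\[
M^{\ast}D_{n}M=\tfrac{1}{2}(XD_{n}+D_{n}X)+\operatorname{Re}(M^{\ast}[D_{n},M]),\qquad\tfrac{1}{2}(X\alpha_{j+1}+\alpha_{j+1}X)=\varrho_{j}.
\]
By \eqref{eq:MBounds},
\[
\Tr(\varrho_{j+1}D_{n})=\Tr(\alpha_{j+1}M^{\ast}D_{n}M)\leq\Tr(\varrho_{j}D_{n})+CQ^{29}.
\]
Moreover, $\Tr(\varrho_{1}D)$ is finite, since $\Pi$ has finite rank and $[D,M]$ is bounded. Letting $n\to\infty$ and comparing with \eqref{eq:Lower}, we find $c_{0}s\leq CQ^{29}$. For large $Q$, this contradicts $s\geq Q^{30}$.
\end{proof}

\section{Word-length spectral triples of groups acting on trees}

\subsection{A combination theorem}

Let the finitely generated group $\Gamma$ act on a tree $\T$ without inversions and with finitely many orbits of edges. We impose two conditions.

\begin{itemize}
\item[(T1)] Every vertex stabilizer $\Gamma_{v}$ is finitely generated, has property (GN), and admits a $\Gamma_{v}$-equivariant Lipschitz map $\Gamma\to\Gamma_{v}$.
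\item[(T2)] There is $k_{0}\geq1$ such that the stabilizers of the segments of length at least $k_{0}$ either
\begin{itemize}
\item[(a)] form finitely many conjugacy classes of retracts of $\Gamma$, each with property (GN), or
\item[(b)] all equal one undistorted infinite cyclic central subgroup.
\end{itemize}
\end{itemize}

To keep track of $W(b)$ under products, call a $\Gamma$-system \emph{$R$-controlled} if there is a symmetric invariant function $w(x,y)\geq|\omega(x)^{-1}\omega(y)|$ such that
\[
\Vert w\cdot b\Vert_{2}\leq R\quad\text{and}\quad\Vert[w(\cdot,y),b]\Vert\leq R\quad\text{for all }y\in Y.
\]
Here $w\cdot b$ is the entrywise product. Computing column by column gives
\begin{equation}\label{eq:Leibniz}
\Vert w\cdot(b_1b_2)\Vert_{2}\leq\sup_{y}\Vert[w(\cdot,y),b_1]\Vert\,\Vert b_2\Vert_{2}+\Vert b_1\Vert\,\Vert w\cdot b_2\Vert_{2}.
\end{equation}
Marks inherit $w$ from their underlying points. By Lemma \ref{Hat}, if $b$ is $R$-controlled, then $\wb$ is $CQ^{1/2}R$-controlled.

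\begin{theorem}\label{Combination}
Assume (T1) and (T2). There is $p\geq1$ such that for every $\varepsilon>0$ there is $C_{\varepsilon}$ with the following property. If $R\geq1$ and $b$ is an $R$-controlled $\Gamma$-system of propagation at most $R$ with $N(b)\leq1$, then
\[
\Vert b\Vert^{p}\leq C_{\varepsilon}R^{\varepsilon}\Vert b\Vert_{2}.
\]
\end{theorem}

The two conditions enter only through the next lemma.

\begin{lemma}\label{Pieces}
Assume (T1) and (T2). There is $p_{0}\geq1$ such that the following holds for every $L\geq1$ and all sufficiently large $Q$, depending on $L$. Let $b$ be a $Q^{L}$-controlled $\Gamma$-system of propagation at most $t\leq Q^{L}$, with $\Vert b\Vert=1$, $\Vert b\Vert_2\leq1$ and $N(b)\leq Q^{3}$.
\begin{enumerate}
\item We have $\Vert b\Vert_{2}\geq(Q(t+1))^{-p_{0}}$.
\item If $\Vert b\Vert_{2}\leq Q^{-p_{0}}$, $s\geq Q$ and $t\leq Qs$, then $\Vert B_{\sigma}\Vert\leq Q^{-14}$ for all segments of length $s$.
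\end{enumerate}
\end{lemma}

\begin{proof}
We will apply property (GN) or Proposition \ref{Central}, for finitely many groups, to certain parts $b'$ of $b$. In each case, after multiplying $D$ by a constant that depends only on the action, we will have $N(b')\leq Q^{4}$ and $W(b')\leq Q^{2L+2}$. Choose $\varepsilon$ in \eqref{eq:GN} small in terms of $L$, and then take $Q$ large. We obtain
\begin{equation}\label{eq:Piece}
\Vert b'\Vert^{p}\leq Q^{4p}\Vert b'\Vert_{2},
\end{equation}
with $p$ independent of $L$.

(1) Split the entries of $b$ according to the distances of $\bar{x}$ and $\bar{y}$ from the vertex $v\in[\bar{x},\bar{y}]$ closest to $o$. This gives at most $(t+1)^{2}$ parts. Each is a direct sum, over $v$, of submatrices of $H_{v}$. Hence $\Vert H_{v}\Vert\geq(t+1)^{-2}$ for one of finitely many orbit representatives $v$. Composing $\omega$ with the map in (T1) makes $H_{v}$ a $\Gamma_{v}$-system. A geodesic of length at most $t$ contains at most $t+1$ translates of $v$, so $\Vert H_{v}\Vert_{2}^{2}\leq(t+1)\Vert b\Vert_{2}^{2}$. Now apply \eqref{eq:Piece}.

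(2) It suffices to find a part $b'$ that satisfies \eqref{eq:Piece}, contains $B_{\sigma}$ as a submatrix, and has $\Vert b'\Vert_{2}^{2}\leq CQ\Vert b\Vert_{2}^{2}$. Translating $\sigma$, we may assume that its stabilizer $P$ is one of $n_{0}$ fixed representatives of the conjugacy classes in (T2).

If $r\colon\Gamma\to P$ is a retraction and $gPg^{-1}\subseteq P$, then $gPg^{-1}=r(g)Pr(g)^{-1}=P$. The same conclusion is obvious in case (b). A strictly decreasing chain of stabilizers of segments of length at least $k_0$ therefore has at most $n_{0}$ members.

Call $\sigma$ \emph{periodic} if $\sigma$ and some translate $\gamma\sigma$ lie on a common oriented geodesic and differ by a shift of length $0<l\leq s/(4n_{0}+4)$.

Suppose that $\sigma$ is not periodic. Then a geodesic of length at most $t$ contains at most $CQ$ translates of $\sigma$, and we take the $P$-invariant kernel $b':=B_{\sigma}$. In case (a), it is a $P$-system by means of $r\circ\omega$. In case (b), we apply Proposition \ref{Central} with trivial second factor.

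Suppose now that $\sigma$ is periodic. Then $\gamma$ translates by $l$ along an oriented line $\mathcal{A}$ containing $\sigma$. Starting at any vertex of $\mathcal{A}$, let $P_{j}$ be the stabilizer of the segment of $\mathcal{A}$ of length $k_{0}+jl$. We have $P_{j+1}=P_{j}\cap\gamma P_{j}\gamma^{-1}$, and $P_{j+1}=P_{j}$ for some $j<n_{0}$. For this $j$, the element $\gamma$ normalizes $P_{j}$, so $P_{j}$ fixes $\mathcal{A}$. Thus every element that fixes a segment of $\mathcal{A}$ of length $k_{0}+n_{0}l$ fixes all of $\mathcal{A}$. For large $Q$ we have $k_{0}+(n_{0}+1)l\leq s/2$. In particular, $P$ is the pointwise stabilizer of $\mathcal{A}$.

Two translates of $\mathcal{A}$ that share an oriented segment of length at least $s/2$ must coincide. Indeed, let $\gamma_{1}$ and $\gamma_{2}$ be the corresponding conjugates of $\gamma$. Then $\gamma_{2}^{-1}\gamma_{1}$ fixes a segment of length $k_{0}+n_{0}l$ of the first line, and hence the whole line. That line is therefore also the axis of $\gamma_{2}$. Consequently, at most $CQ$ translates of $\mathcal{A}$ share a segment of length $s$ with a given geodesic of length at most $t$.

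Identify $\mathcal{A}$ with $\mathbb{Z}$, and let $\nu(y)$ be the nearest point projection of $\bar{y}$ to $\mathcal{A}$. Put
\[
b'(x,y):=\delta(s\leq\nu(y)-\nu(x)\leq t)\,b(x,y).
\]
This kernel contains $B_{\sigma}$ as a submatrix and is invariant under the stabilizer $\Gamma_{\mathcal{A}}$ of the oriented line. The preceding count gives $\Vert b'\Vert_{2}^{2}\leq CQ\Vert b\Vert_{2}^{2}$. The $L^{1}$-bound for the Dirichlet kernel gives $N(b')\leq C\log(t+2)N(b)$.

The group $\Gamma_{\mathcal{A}}$ is an extension of $\mathbb{Z}$ by the normal subgroup $P$. In case (a), it is the direct product of $P$ and $\Gamma_{\mathcal{A}}\cap\ker r=\langle z\rangle$. Proposition \ref{Central} applies with the map $r\circ\omega$, and the growth of $D$ along $z$ follows from \eqref{eq:Growth}. In case (b), we again have $\Gamma_{\mathcal{A}}=\langle z\rangle\times P$, where $z$ translates by some $l'\geq1$. Here we exchange the roles of the two factors and use the map $\lfloor\nu/l'\rfloor$ to $\langle z\rangle\cong\mathbb{Z}$. The growth of $D$ along $P$ holds because $P$ is undistorted. In both cases the constants do not depend on $\mathcal{A}$, so $b'$ satisfies \eqref{eq:Piece}.
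\end{proof}

\begin{proof}[Proof of Theorem \ref{Combination}]
Fix $0<\varepsilon\leq1$, and put $n:=\lceil2/\varepsilon\rceil+2$, $\kappa:=1/n$ and $L:=3n+3$. Let $Q$ be large in terms of $\varepsilon$. We first prove the following reduction.

\smallskip

\emph{Claim. Let $b$ be a positive $Q^{L-1}$-controlled system with $\Vert b\Vert=1$, $N(b)\leq2Q^{2}$ and $\Vert b\Vert_{2}\leq Q^{-p_{0}}$. Suppose that its propagation is at most $t$, where $Q^{31}\leq t\leq Q^{n/2}$. Then there is a positive system $b^{+}$ of norm one and propagation at most $Q^{-1/2}t$ such that $N(b^{+})\leq Q^{\kappa}N(b)$ and $\Vert b^{+}\Vert_{2}\leq Q^{\kappa}\Vert b\Vert_{2}$. Its control constant exceeds that of $b$ by a factor of at most $Q^{2}$.}

\smallskip

Put $j_{0}:=\lceil2p_{0}(L+2)/\kappa\rceil$. For $k\leq2^{j_{0}}$, the power $b^{k}$ has norm one and satisfies $N(b^{k})\leq kN(b)$ and $\Vert b^k\Vert_2\leq\Vert b\Vert_2$. By \eqref{eq:Leibniz}, Lemma \ref{Pieces} applies to it. Hence $Q^{-2p_{0}(L+2)}\leq\Vert b^{k}\Vert_{2}^{2}\leq1$. Among $k=1,2,4,\ldots,2^{j_{0}-1}$, there is therefore one with $\Vert b^{2k}\Vert_{2}^{2}\geq Q^{-\kappa}\Vert b^{k}\Vert_{2}^{2}$. We replace $b$ by this power. This increases the propagation, $N(b)$ and the control constant by factors that depend only on $\varepsilon$, and it ensures that
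\begin{equation}\label{eq:Flat}
\Vert b^{2}\Vert_{2}^{2}\geq Q^{-\kappa}U,\quad\text{where }U:=\Vert b\Vert_{2}^{2}.
\end{equation}

Take $s:=\lceil kt/Q\rceil\geq Q^{30}$. By Lemma \ref{Pieces}(2), the hypotheses of Proposition \ref{Walk} hold. Thus \eqref{eq:Expansion} gives
\begin{equation}\label{eq:Orthogonal}
\Vert\pi(\wb^{j})\Vert_{2}^{2}\leq C\Vert\wb^{j}\Vert_{2}^{2}+4Q^{-2}U\quad\text{for }j=2,3.
\end{equation}
Put $V:=\Vert\wb^{2}\Vert_{2}^{2}$. The case $j=2$, together with Lemma \ref{Hat}(3) and \eqref{eq:Flat}, yields $V\geq cQ^{-\kappa}U$. On the other hand, $V=\langle\wb,\wb^{3}\rangle=\langle b,\pi(\wb^{3})\rangle$. The case $j=3$ therefore yields
\[
V^{2}\leq CU\Vert\wb\Vert^{2}V+4Q^{-2}U^{2}.
\]
Since $\kappa\leq1/4$, the last term is at most $V^{2}/2$. We conclude that
\[
cQ^{-\kappa}U\leq V\leq C\Vert\wb\Vert^{2}U,
\]
and in particular $\Vert\wb\Vert\geq cQ^{-\kappa/2}$. The system $b^{+}:=\wb^{2}/\Vert\wb\Vert^{2}$ is positive, has norm one and has propagation at most $2s$. Moreover,
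\[
\Vert b^{+}\Vert_{2}=\frac{V^{1/2}}{\Vert\wb\Vert^{2}}\leq CQ^{\kappa/2}\Vert b\Vert_{2},\qquad N(b^{+})\leq1+\frac{24\Vert[D,b]\Vert}{\Vert\wb\Vert}\leq CQ^{\kappa/2}N(b).
\]
By \eqref{eq:Leibniz}, the control constant has grown by a further factor of at most $CQ$. This proves the claim.

\smallskip

Now let $b\neq0$ be as in the theorem. Put $p:=33p_{0}+3$ and $Q:=\max\{Q_{0},R^{\varepsilon},2/\Vert b\Vert\}$, with $Q_{0}$ large in terms of $\varepsilon$. Suppose that $\Vert b\Vert_{2}\leq Q^{-p}$. The system $b_{0}:=b^{\ast}b/\Vert b\Vert^{2}$ is positive, has norm one and is $RQ^{2}$-controlled. It has propagation at most $2R\leq Q^{n/2}$, and it satisfies $N(b_{0})\leq2Q$ and $\Vert b_{0}\Vert_{2}\leq Q^{1-p}$.

Apply the claim repeatedly until the propagation is less than $Q^{31}$. This takes at most $n$ steps, so the hypotheses of the claim remain valid. The final system has $2$-norm at most $Q^{2-p}<Q^{-33p_{0}}$, which contradicts Lemma \ref{Pieces}(1). Therefore
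\[
\Vert b\Vert_{2}>Q^{-p}\geq(2Q_{0}R^{\varepsilon})^{-p}\Vert b\Vert^{p}.
\]
Since $p$ does not depend on $\varepsilon$, the theorem follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{theorem}\label{RAAGTheorem}
Every finitely generated right-angled Artin group has property (GN).
\end{theorem}

\begin{proof}
We argue by induction on the number of vertices of $\Lambda$, starting with the trivial group. Fix a vertex $a$ and consider the action on $\T_{a}$. By Subsection \ref{RAAG}, the stabilizers of vertices and segments are proper parabolic subgroups. They are retracts, form finitely many conjugacy classes, and have property (GN) by induction. Thus (T1) and (T2)(a) hold.

Let $b$ be an $A_{\Lambda}$-system with $N(b)\leq1$. Put $R:=1+W(b)$ and $\bar{y}:=\omega(y)o_{a}$. Apply Lemma \ref{Truncation} to the trees of all vertices of $\Lambda$. On the support of $b_{j}$, the function $w(x,y):=|\omega(x)^{-1}\omega(y)|$ is at most $C4^{j}$. By \eqref{eq:Bernstein}, $b_{j}$ is $C4^{j}R$-controlled. Since $N(b_j)\leq C$, Theorem \ref{Combination} gives the hypothesis of Lemma \ref{Truncation}(2), and \eqref{eq:GN} follows.
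\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $H\leq G$ be a finite index subgroup contained in $A_{\Lambda}$. A choice of coset representatives gives an $H$-equivariant map $\omega\colon G\to H\subseteq A_{\Lambda}$ with $\omega(e)=e$. There are only finitely many $H$-orbits of edges in the Cayley graph of $G$. Hence $|\omega(x)^{-1}\omega(y)|\leq C_{0}\ell(x^{-1}y)$ for some $C_{0}\geq1$.

For $a\in\mathbb{C}[G]$, the kernel $b(x,y):=a(x^{-1}y)$ on $Y:=G$, together with $D:=C_{0}\ell$, is an $H$-system in $A_{\Lambda}$. Inversion in $G$ conjugates $b$ to left convolution by $a$ and preserves $\ell$. Therefore
\[
\Vert b\Vert=\Vert a\Vert,\quad\Vert[D,b]\Vert=C_{0}\Vert[D_{\ell},a]\Vert,\quad\Vert b\Vert_{2}=[G:H]^{1/2}\Vert a\Vert_{\ell^2(G)}.
\]
Furthermore, $W(b)\leq C\Vert[D_{\ell},a]\delta_{e}\Vert\leq CN(b)$. Theorem \ref{RAAGTheorem} and Lemma \ref{Subgroups}, applied to $b/N(b)$, give \eqref{eq:Main}. The triple is metric by Lemma \ref{Sufficient}.
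\end{proof}

\begin{proof}[Proof of Theorem \ref{ManifoldTheorem}]
By geometrization and \cite{Leeb}, a finite orientable cover of the manifold is non-positively curved, or modelled on $\mathrm{Nil}$ or $\widetilde{\mathrm{SL}}_{2}(\mathbb{R})$, or a non-geometric graph manifold; see \cite{AFW}. In the first case, $G$ is virtually special by work of Agol, Liu, Przytycki and Wise \cite{Agol,Liu,PrzytyckiWise}, so Theorem \ref{MainTheorem} applies. In the $\mathrm{Nil}$ case, $G$ has polynomial growth, and \cite{ChristRieffel} applies.

In the other two cases, a finite cover can be cut along tori into pieces of the form $S\times S^{1}$, where $S$ is a compact orientable surface with boundary and negative Euler characteristic. Let $\Gamma\leq G$ be the fundamental group of this cover, and let $\T$ be the Bass--Serre tree.
\begin{itemize}
\item For a graph manifold we use the canonical decomposition of a suitable cover. The torus subgroups are undistorted \cite{KapovichLeeb}. The stabilizers of two distinct edges at a vertex intersect in the fibre subgroup of that vertex, and the fibre subgroups of adjacent vertices intersect trivially. Segments of length three thus have trivial stabilizers, and (T2)(a) holds.
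\item In the $\widetilde{\mathrm{SL}}_{2}(\mathbb{R})$ case, we take a circle bundle over a closed orientable hyperbolic surface and cut along the preimage of an essential simple closed curve. The Euler class is bounded, so the fibre subgroup and the torus subgroup are undistorted \cite{Gersten}. Every segment of length at least two has the central fibre subgroup as its stabilizer, and (T2)(b) holds.
\end{itemize}

The vertex groups have the form $\mathbb{F}_{d}\times\mathbb{Z}$ and have property (GN) by Theorem \ref{RAAGTheorem}. To verify (T1), it remains to construct equivariant Lipschitz maps. Let $e$ be an edge, and identify $\Gamma_{e}$ with $\mathbb{Z}^{2}$. Since $\Gamma_e$ is undistorted, its identity map extends to a Lipschitz map $f\colon\Gamma\to\mathbb{R}^{2}$. For each $g$, the function $\gamma\mapsto f(\gamma g)-\gamma$ is bounded on $\Gamma_{e}$. Taking an invariant mean and rounding down gives a $\Gamma_{e}$-equivariant Lipschitz map $r_{e}\colon\Gamma\to\Gamma_{e}$.

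Given a vertex $v$, choose representatives $e_{i}$ of the $\Gamma_{v}$-orbits of edges at $v$. Set $r(g):=g$ for $g\in\Gamma_{v}$. If $[v,gv]$ begins with the edge $\gamma e_{i}$, where $\gamma\in\Gamma_{v}$, set $r(g):=\gamma r_{e_{i}}(\gamma^{-1}g)$. This map is well defined and $\Gamma_{v}$-equivariant. Let $g$ and $g'$ be adjacent in a Cayley graph of $\Gamma$. If $v\notin[gv,g'v]$, the same formula defines $r(g)$ and $r(g')$. The remaining pairs $(g,g')$ form finitely many $\Gamma_{v}$-orbits. Hence $r$ is Lipschitz, and (T1) holds.

Finally, associate with $a\in\mathbb{C}[G]$ a $\Gamma$-system $b$ on $Y=G$ as in the proof of Theorem \ref{MainTheorem}. Normalize it so that $N(b)=1$, and put $\bar{y}:=\omega(y)o$ and $w(x,y):=C_{0}\ell(x^{-1}y)$. The kernel $b$ is invariant under all of $G$, so $\Vert[w(\cdot,y),b]\Vert=\Vert[D,b]\Vert$ for every $y$. Thus $b$ is $C$-controlled, with $C$ independent of $a$. The same is true of the kernels $b_{j}$ that Lemma \ref{Truncation} provides for the single tree $\T$. Theorem \ref{Combination} and Lemma \ref{Truncation}(2) give \eqref{eq:Main}, and Lemma \ref{Sufficient} completes the proof.
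\end{proof}

The identity in Lemma \ref{Hat}(3) uses that geodesic triangles in a tree are tripods. Our argument therefore does not reach the following natural cases.

\begin{question}
Let $G$ be a mapping class group or a cocompact lattice in a simple Lie group of higher rank. Is every word-length spectral triple of $G$ metric?
\end{question}

\end{document}
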